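# A short proof of the Medvedev–Scanlon classification of skew-invariant varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medvedev and Scanlon classified the skew-invariant varieties of coordinatewise polynomial maps, using the model theory of difference fields and a long analysis of Ritt swaps. We give a short proof for an arbitrary field automorphism and in every dimension. It uses only elementary field theory, formal Laurent series and the Riemann–Hurwitz formula.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic zero with an automorphism $\sigma$. An *extension* of $(K,\sigma)$ is a larger algebraically closed field with an automorphism extending $\sigma$. We write $f^\sigma$ for the result of applying $\sigma$ to the coefficients of $f$, and put
$$f^{\langle r\rangle}=f^{\sigma^{r-1}}\circ\cdots\circ f^\sigma\circ f .$$
Factors of polynomials are always compositional factors, and polynomials of degree one are called *affine*.

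Define the Chebyshev polynomial $C_d$ by $C_d(w+w^{-1})=w^d+w^{-d}$. A polynomial $f$ of degree $d\ge2$ is *special* if some skew-conjugate $L^\sigma\circ f\circ L^{-1}$, with $L$ affine, equals $cX^d$ or $\pm C_d$. Otherwise it is *non-special* ("disintegrated" in [MS]). Lemma 2 shows that this distinction is unaffected by extensions and by replacing $(f,\sigma)$ with $(f^{\langle r\rangle},\sigma^r)$.

Let $\Phi=(f_1,\dots,f_N)$ act coordinatewise on $\mathbb A^N$, with all $f_\nu$ nonconstant. A closed set $V$ is *skew-invariant* if $\Phi(V)=V^\sigma$, and *weakly* so if $\Phi(V)\subseteq V^\sigma$. For irreducible $V$ these conditions agree, since $\Phi$ is finite.

For any weakly skew-invariant $V$, the decreasing sequence $\Phi^{\langle r\rangle}(V)^{\sigma^{-r}}$ stabilizes. Each component of its limit is skew-invariant for some $(\Phi^{\langle r\rangle},\sigma^r)$. So, as in [MS], it suffices to treat irreducible $V$.

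**Theorem A (curves).** *Let $f,g$ be non-special, and let $C$ be an irreducible $(f,g)$-skew-invariant curve that is neither horizontal nor vertical. Then $f$ and $g$ have the same degree $d$. Moreover, there are $s\in\mathbb Z$, coprime integers $i,j\ge1$, and factorizations $f=\tilde\alpha\circ\alpha$ and $g^{\sigma^s}=\tilde\beta\circ\beta$ (affine factors allowed) with the following properties.*

1. *For some $k\ge0$ and some nonconstant polynomial $R$ with $R(0)\ne0$,*
$$\alpha^\sigma\circ\tilde\alpha=X^kR(X^i)^j,\qquad \beta^\sigma\circ\tilde\beta=X^kR(X^j)^i .$$
*In particular $ij\le d$.*
2. *Let $D$ be the curve $\alpha(X)^i=\beta(Y)^j$. If $s\ge0$, then $C$ is a component of the preimage of $D$ under $(\mathrm{id},g^{\langle s\rangle})$. If $s<0$, then $C$ is a component of the image of $D$ under $(\mathrm{id},(g^{\sigma^s})^{\langle -s\rangle})$.*

Conversely, substitution shows that property 1 makes $D$ weakly $(f,g^{\sigma^s})$-skew-invariant.

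**Theorem B (all dimensions).** *Let $V\subseteq\mathbb A^N$ be irreducible and skew-invariant. The coordinates can be partitioned into blocks $I$ so that $V=\prod V_I$, where each $V_I$ is either a point or a skew-invariant variety of one of the following kinds.*

1. *The $f_\nu$ with $\nu\in I$ are affine. After an extension and coordinatewise skew-conjugation, they are the identity and $V_I$ is defined over the fixed field.*
2. *They are special, of the same degree. After coordinatewise skew-conjugation, $V_I$ is the closure of the image of a translate of a subtorus under a map with coordinates $w_\nu$ or $w_\nu+w_\nu^{-1}$.*
3. *They are non-special, and $V_I$ is a curve. Its projections to coordinate planes are described by Theorem A, and $V_I$ is a component of the intersection of their pullbacks.*

**Corollary C.** *Let $f$ be non-special.*

*(a) Let $\tau$ be an automorphism of $K$ commuting with $\sigma$, and take $g=f^\tau$ in Theorem A. After possibly exchanging $f$ with $g$ and $X$ with $Y$, the curve $C$ is the graph of $\alpha\circ f^{\langle l\rangle}$, where $l\ge0$ and $\alpha$ is a right factor of $f^{\sigma^l}$.*

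*(b) Let $\sigma=\mathrm{id}$. Every irreducible $(f,\dots,f)$-invariant variety is defined by equations $X_\mu=\xi$ with $f(\xi)=\xi$, and $X_\mu=u(X_\nu)$ with $u$ commuting with $f$. There is a polynomial $h$ sharing an iterate with $f$ such that every nonconstant such $u$ is $L\circ h^{\circ l}$, with $L$ affine and commuting with $f$.*

### Previous work

Theorems A and B are the main theorem of Medvedev and Scanlon [MS, Theorems 6.22 and 2.30], and Corollary C(b) is their Theorem 6.24. Section 8 compares the formulations and proves their finer bounds on $i$ and $j$.

Their proof of Theorem B rests on the Chatzidakis–Hrushovski trichotomy [CH] and Medvedev's thesis [M]. Their proof of Theorem A rests on both of Ritt's decomposition theorems [R1] and four sections on Ritt polynomials, clusters and monoid actions. Medvedev, Nguyen and Scanlon [MNS, Theorem 1.3] proved Corollary C(a) by extending that machinery.

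Simpler proofs are known for $\sigma=\mathrm{id}$:

- Pakovich [P1] showed that invariant curves have the form $u(X)=v(Y)$, and recovered the plane case of Corollary C(b). He uses Julia sets, Ritt's second theorem, and his theorem on polynomials sharing preimages of compact sets. He treats rational maps in [P2].
- Xie [X, Proposition 9.2] gave a geometric proof of the reduction to curves.

I know of no proof for general $\sigma$ other than that of [MS].

### What is new

The contribution is the proof, which has two main ideas.

- **Theorem A follows from a discrete intermediate value argument** (§5). For a generic point $(x,y)$ of $C$, we compare $x$ with all the shifts $\sigma^sy$. The normal form appears at the first $s$ where the polynomial on the $x$-side of their relation stops being a power map. No decomposition into indecomposables is needed.
- **Theorem B follows from the curve case over a larger base** (§6). Two coefficients of a Laurent series show that the curves cannot depend on parameters. This replaces the trichotomy theorem.

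Even for $\sigma=\mathrm{id}$, this removes the analytic input of [P1] and the separate geometric argument of [X]. We also include a short proof of Ritt's second theorem, so no result from the references is assumed.

Several ingredients are known ideas. Lemma 1 is the Riemann–Hurwitz argument behind [MS, Proposition 2.34]. Lemma 4 is a skew, algebraic version of [P1, Theorems 1.2 and 1.4], in the tradition of Engstrom [E]. For Böttcher coordinates in this subject see, for example, [N]. Section 4 streamlines Ritt's ramification count; compare [ZM, Appendix].

## 2. Solutions and their Böttcher series

Let $(\Omega,\sigma)$ be an extension of $(K,\sigma)$. A *solution* is an element $x\in\Omega\setminus K$ with $\sigma x=f(x)$ for some $f\in K[X]$. Since $x$ is transcendental, it determines $f$. We call $x$ special or non-special when $f$ is. An *affine change* $x\mapsto L(x)$ skew-conjugates $f$. "Dependent" means algebraically dependent.

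If $V$ is irreducible and skew-invariant, then $P\mapsto P^\sigma\circ\Phi$ induces an injective endomorphism of $K[V]$. Extend it to the algebraic closure $\Omega$ of $K(V)$. The extension is onto, because $\Omega$ is algebraic over its algebraically closed image. The coordinate functions then form a generic point of $V$ with $\sigma x_\nu=f_\nu(x_\nu)$. Our task is therefore to describe the algebraic relations among solutions.

**Lemma 1.** *Let $x_1,\dots,x_r$ be solutions generating a field $F$ of transcendence degree one over $K$. Their polynomials all have the same degree $d$. If $d\ge2$, one of the following holds.*

*(i) $F=K(t)$, where $t$ is a solution and all $x_\nu\in K[t]$.*

*(ii) $F=K(w)$, where $\sigma w=cw^{\pm d}$ with $c\in K^*$, and all $x_\nu\in K[w,w^{-1}]$.*

*Proof.* We have $\sigma F\subseteq F$ and $[\sigma F:K(\sigma x_\nu)]=[F:K(x_\nu)]$. Hence $[F:\sigma F]=[K(x_\nu):K(\sigma x_\nu)]$ for every $\nu$. Call this number $d$.

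The fields $F$ and $\sigma F$ have the same genus $\gamma$. Let $S$ be the set of places of $F$ at which some $x_\nu$ has a pole. Since $x_\nu$ and $\sigma x_\nu$ have the same poles in $F$, the set $S$ is the full preimage of the set $\sigma S$ of places of $\sigma F$. Riemann–Hurwitz gives
$$2\gamma-2+\#S\ \ge\ d\,(2\gamma-2+\#S).$$
So if $d\ge2$, then $\gamma=0$ and $\#S\le2$. The ring of functions with no poles outside $S$ is then $K[t]$ or $K[w,w^{-1}]$, and $\sigma$ maps it into itself. In the second case $\sigma w$ is a unit of degree $d$. ∎

If $x$ solves $f$ and $d=\deg f\ge2$, then $\sigma$ extends continuously to $K((1/x))$, where it multiplies orders by $d$.

**Lemma 2.** *There is a unique $\varphi_x\in x+K[[1/x]]$ with $\sigma\varphi_x\in K^*\varphi_x^d$. It has the following properties.*

*(a) If a solution $y\in K(x)$ has a pole of order $m\ge1$ at $x=\infty$, then $\varphi_y\in K^*\varphi_x^m$. In particular $y\in K((\varphi_x^{-m}))$.*

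*(b) Write $x=\varphi_x+a_0+a_1\varphi_x^{-1}+a_2\varphi_x^{-2}+\cdots$. Then $x$ is special if and only if $a_k=0$ for all $k\ge2$.*

*Proof.* Put $U=1+x^{-1}K[[1/x]]$, and write $f(x)=cx^d\eta$ with $\eta\in U$. For $\varepsilon\in U$, the condition on $\varphi_x=x\varepsilon$ says that $\varepsilon=(\eta\,\sigma\varepsilon)^{1/d}$. The right side is a contraction of the complete space $U$, so it has a unique fixed point.

(a) Write $\varphi_y=\lambda\varphi_x^m\varepsilon$ with $\lambda\in K^*$ and $\varepsilon\in U$. Then $\varepsilon=(\sigma\varepsilon)^{1/d}$, so $\varepsilon=1$ by the same contraction argument.

(b) The change $x\mapsto\lambda x+\mu$ multiplies $\varphi_x$ by $\lambda$, and multiplies $a_k$ by $\lambda^{k+1}$ for $k\ge1$. So the condition says that, after an affine change, $x=\varphi_x$ or $x=\varphi_x+\varphi_x^{-1}$.

In the first case $f=cX^d$. In the second, $f(w+w^{-1})=cw^d+c^{-1}w^{-d}$. Symmetry under $w\mapsto w^{-1}$ then gives $c=\pm1$, so $f=\pm C_d$.

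Conversely, if $f=cX^d$ then $\varphi_x=x$. If $f=\pm C_d$, then the root $w\in x+K[[1/x]]$ of $w+w^{-1}=x$ satisfies $\sigma w=\pm w^d$, so $\varphi_x=w$. ∎

By uniqueness, $\varphi_x$ is unchanged when $K$ is extended or $\sigma$ is replaced by a positive power. By (b), the same is true of specialness.

**Lemma 3.** *In Lemma 1 with $d\ge2$, if case (ii) holds or some $x_\nu$ is special, then all the $x_\nu$ are special.*

*Proof.* In case (ii), replace $\sigma$ by $\sigma^2$. Then $w$ and $w^{-1}$ are solutions, each equal to its own series $\varphi$. Fix $\nu$, and let $m$ be the highest order of a pole of $x_\nu$. Inverting $w$ if necessary, assume this pole is at $w=\infty$. Then $\varphi_{x_\nu}=\lambda w^m$ by Lemma 2(a). The Laurent polynomial $x_\nu$ has no terms below $w^{-m}$, so it is special by Lemma 2(b).

Now suppose $x_1$ is special. After an affine change, $x_1=w$ or $x_1=w+w^{-1}$, where $w\in\Omega$ and $\sigma^2w\in K^*w^{d^2}$. Apply Lemma 1, for $\sigma^2$, to $w,w^{-1},x_1,\dots,x_r$. Case (i) is impossible, because $K[t]$ has no nonconstant units. So the first paragraph applies. ∎

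## 3. The lattice of solutions

**Lemma 4.** *Let $x,y$ be dependent non-special solutions. There are solutions $t,z$ such that*
$$K(x,y)=K(t),\qquad K[x]\cap K[y]=K[z],$$
*and $x,y$ are polynomials in $t$ of coprime degrees $m,n$. Moreover $z=u(x)=v(y)$, where $\deg u=n$, $\deg v=m$, and $u(X)-v(Y)$ is irreducible.*

*Proof.* By Lemmas 1 and 3, $K(x,y)=K(t)$ for a solution $t$ with $x,y\in K[t]$. Let their degrees be $m,n$, and put $\varphi=\varphi_t$. By Lemma 2(a), $t\in K(x,y)\subseteq K((\varphi^{-\gcd(m,n)}))$. Hence $\gcd(m,n)=1$.

The substitutions $\varphi\mapsto\zeta\varphi$ with $\zeta^m=1$ fix $x$ and send $t$ to its $m$ distinct conjugates over $K(x)$. Their average $E_m$ therefore restricts to $\frac1m\operatorname{Tr}_{K(t)/K(x)}$, and maps $K[t]$ into $K[x]$. On series in $\varphi$, it deletes the terms whose exponent is not divisible by $m$. Likewise $E_n$ maps $K[t]$ into $K[y]$. So
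$$z=E_mE_n(t^{mn})=E_nE_m(t^{mn})$$
lies in $K[x]\cap K[y]$ and has degree $mn$ in $t$.

Every nonzero element of this intersection has degree divisible by $mn$. Subtracting multiples of powers of $z$ shows that the intersection is $K[z]$. It is stable under $\sigma$, so $z$ is a solution. Finally, $u(X)-v(Y)$ is irreducible because $y$ has degree $m=\deg v$ over $K(x)$. ∎

Fix a non-special solution $x_0$ whose polynomial has degree $d$. Its *class* is the set of solutions dependent on it. They are all non-special by Lemma 3. For $x$ in the class, define the *weight*
$$|x|=[F:K(x)]\,/\,[F:K(x_0)]\in\mathbb Q_{>0},$$
where $F$ is any finite extension of $K(x_0,x)$. The class is stable under $\sigma^{\pm1}$, and $|\sigma x|=d|x|$.

Write $x\le y$ if $y\in K[x]$, and then let $[x,y]$ denote the polynomial expressing $y$ in terms of $x$. Lemma 4 says:

> We have $x\le y$ if and only if $|y|/|x|$ is an integer. Up to affine changes, weight identifies the class with a subset of $\mathbb Q_{>0}$ closed under gcd and lcm.

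We write $t=x\wedge y$ and $z=x\vee y$ for the solutions in Lemma 4. Identities involving $\wedge$ and $\vee$ can be checked on weights, one prime at a time. We call $(t;x,y;z)$ a *square*. Its upper side $[x,z]$ is *opposite* to $[t,y]$, and these two sides have the same degree.

## 4. Ritt's second theorem

Two polynomials are *equivalent* if they differ by affine maps on the left and right. A polynomial is *cyclic* if it is equivalent to some $X^n$, and *of Chebyshev type* if it is equivalent to some $C_n$, with $n\ge1$.

A polynomial is cyclic exactly when it has a one-point fibre, or equivalently at most one critical value. The critical points of $C_n$ are simple, and for $n\ge3$ its critical values are exactly $\pm2$. Thus a cyclic polynomial of Chebyshev type has degree at most $2$.

If $T=B\circ A$, then $A$ is an affine function of the polynomial part of the Laurent series $T^{1/\deg B}$. This gives the following standard fact.

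**(F)** *A right factor of a given polynomial is determined by its degree, up to an affine map on the left. In particular, factors of cyclic polynomials are cyclic, and factors of polynomials of Chebyshev type are of Chebyshev type.*

**Lemma 5 (Ritt).** *Use the notation of Lemma 4.*

*(a) If $u$ is cyclic, then after affine changes of $t,x,y,z$,*
$$y=t^n,\qquad x=t^kR(t^n),\qquad z=x^n=y^kR(y)^n,$$
*where $R(0)\ne0$ and $\gcd(k,n)=1$. In particular, the side opposite to $u$ is cyclic. If $v$ is also cyclic, we may take $R=1$.*

*(b) If neither $u$ nor $v$ is cyclic, then after affine changes, $x=C_m(t)$, $y=C_n(t)$ and $z=C_{mn}(t)$.*

*Proof.* (a) The case $n=1$ is trivial, so let $n\ge2$ and arrange that $z=x^n$. Since $K(x)/K(z)$ is Galois, so is $K(t)/K(y)$. Its group fixes $t=\infty$, so it is a group of $n$ affine maps. After translating $t$, it consists of the maps $t\mapsto\zeta t$ with $\zeta^n=1$. We may therefore take $y=t^n$.

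Since $x^n$ is invariant, $x=t^kR(t^n)$ with $R(0)\neq0$ and $k\equiv m\pmod n$. Hence $v=Y^kR(Y)^n$. If $R$ is nonconstant, then $v$ has a multiple root and at least two distinct roots, so it is not cyclic.

(b) For $c\in K$, let $a$ and $b$ run through the roots of $u-c$ and $v-c$, with multiplicities $e_a$ and $e_b$. Put
$$A_c=\#u^{-1}(c),\quad B_c=\#v^{-1}(c),\quad \delta_c=\gcd_a e_a,\quad \nu_c=\#\{a:e_a=1\}.$$
Then $A_c,B_c\ge2$. Counting the zeros of $u'$ and $v'$ gives
$$\sum_c(n-A_c)=n-1,\qquad \sum_c(m-B_c)=m-1.\tag{1}$$
Also $A_c\le(n+\nu_c)/2$, with equality only if all $e_a\le2$.

Near $(a,b)$, the curve $u(X)=v(Y)$ is formally $\xi^{e_a}=\eta^{e_b}$. It has $\gcd(e_a,e_b)$ branches, and $x$ has ramification index $e_b/\gcd(e_a,e_b)$ on each. Counting the zeros of $dx/dt$ gives
$$\sum_c\rho_c=m-1,\quad\text{where}\quad \rho_c=\sum_{a,b}\bigl(e_b-\gcd(e_a,e_b)\bigr)\ \ge\ \nu_c\,(m-B_c).\tag{2}$$

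*Claim: for every $c$, there is a critical value $c'\ne c$ of $v$ with $\nu_{c'}\le\delta_c$.*

Any positive integers $e,e_1,\dots,e_r$ satisfy
$$\sum_l\bigl(e-\gcd(e,e_l)\bigr)\ge e-\gcd(e,e_1,\dots,e_r).$$
Indeed, each nonzero term is at least $e/2$, and equality holds if at most one term is nonzero. Apply this first with $e=e_b$ and the numbers $e_a$, and then with $e=\delta_c$ and the numbers $e_b$. Since $\gcd(m,n)=1$, the number $\delta_c$ and the $e_b$ have no common divisor greater than one. We obtain
$$\rho_c\ \ge\ m-\sum_b\gcd(e_b,\delta_c)\ \ge\ m-1-\delta_c(B_c-1).$$
By (1) and (2),
$$\sum_{c'\ne c}\nu_{c'}(m-B_{c'})\ \le\ \delta_c(B_c-1)=\delta_c\sum_{c'\ne c}(m-B_{c'}).$$
The last sum is positive, so the claim follows.

Apply the claim to a noncritical value of $u$. This gives a critical value $c_1$ of $v$ with $\nu_{c_1}\le1$. Apply it again to $c_1$. This gives a critical value $c_2\ne c_1$ of $v$ with $\nu_{c_2}\le\delta$, where $\delta=\delta_{c_1}<n$. By (1), $A_{c_1}+A_{c_2}\ge n+1$.

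- If $\delta=1$, both terms are at most $(n+1)/2$, so equality holds throughout.
- If $\delta\ge2$, we get $n+1\le n/\delta+(n+\delta)/2$, that is, $(\delta-2)(n-\delta)\le0$. So $\delta=2$, and again equality holds throughout.

In both cases the critical values of $u$ are exactly $c_1,c_2$, and its critical points are simple. By symmetry, $v$ also has simple critical points and exactly two critical values. These must be $c_1,c_2$.

Change $z$ so that $\{c_1,c_2\}=\{\pm2\}$. Change $x$ so that the two simple roots of $u^2-4$ are $\pm2$. Then $(X^2-4)u'^2=n^2(u^2-4)$. For $W=u(w+w^{-1})$ and $\theta=w\,d/dw$, this reads $(\theta W)^2=n^2(W^2-4)$. Hence $\theta^2W=n^2W$. Since $W$ is symmetric under $w\mapsto w^{-1}$ and $W(1)=\pm2$, we get $u=\pm C_n$.

Likewise we may arrange that $v=\pm C_m$. One of $m,n$ is odd, so sign changes remove both signs. The irreducible curve $C_n(X)=C_m(Y)$ is parametrized by $(C_m(T),C_n(T))$. Comparing degrees and poles shows that $T$ is an affine function of $t$. ∎

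**Lemma 6.** *If $w$ and $w^n$ belong to the class, then $\sigma w=w^kR(w^n)$ with $R$ nonconstant and $R(0)\ne0$. Consequently every cyclic $[p,q]$ in the class has degree at most $d$.*

*Proof.* Write $\sigma w=h(w)$. Then $h^n\in K[X^n]$, so $h=X^kR(X^n)$ with $R(0)\ne0$. The polynomial $R$ is nonconstant because $w$ is non-special. Hence $n\le d$. ∎

## 5. Proof of Theorem A

Let $(x,y)$ be the generic point of $C$ constructed in §2. Lemma 1 gives $\deg f=\deg g=d$. For $s\in\mathbb Z$, put
$$y_s=\sigma^sy,\qquad z_s=x\vee y_s=P_s(x)=Q_s(y_s).$$
Since $\sigma z_s=\sigma x\vee y_{s+1}$, we have $z_s\le z_{s+1}\le\sigma z_s$. Writing $z_{s+1}=G_s(z_s)$ and $\sigma z_s=H_s(z_{s+1})$, we get
$$P_{s+1}=G_s\circ P_s,\qquad Q_s^\sigma=H_s\circ Q_{s+1}.\tag{3}$$
So if $P_{s+1}$ is cyclic then $P_s$ is cyclic, and if $Q_s$ is cyclic then $Q_{s+1}$ is cyclic.

**Step 1. For every $s$, at least one of $P_s,Q_s,P_{s+1},Q_{s+1}$ is cyclic.**

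Suppose not. By Lemma 5(b), all four are of Chebyshev type and have degree at least $3$. We can also change $z_s$ and $z_{s+1}$ so that all four have critical values $\pm2$.

Thus $P_{s+1}=\pm C_{n'}\circ L$ with $L$ affine. By (F), $P_s=L'\circ C_n\circ L$ with $L'$ affine. The map $L'$ preserves $\{\pm2\}$, so $L'=\pm X$. Hence $G_s=\pm C_{n'/n}$.

The same argument applies to $H_s$, by the second equation in (3). Therefore $\sigma z_s=H_s(G_s(z_s))=\pm C_d(z_s)$. This makes $z_s$ special, a contradiction.

**Step 2. There is an $s$ such that $P_{s-1}$ and $Q_{s+1}$ are both cyclic.** We call such an $s$ *good*.

We have $\deg P_s/\deg Q_s=d^s|y|/|x|$. By Lemma 6, $P_s$ is noncyclic for $s\gg0$, and $Q_s$ is noncyclic for $s\ll0$. Step 1 then shows that some $P_s$ is cyclic.

Choose $s$ maximal such that $P_{s-1}$ is cyclic. Then $P_s$ and $P_{s+1}$ are noncyclic. By Step 1, $Q_s$ or $Q_{s+1}$ is cyclic, and in either case $Q_{s+1}$ is cyclic.

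**Step 3. A good $s$ gives the theorem, with $i=\deg P_{s-1}$ and $j=\deg Q_{s+1}$.**

Put $a=z_s\wedge\sigma x$ and $b=z_s\wedge y_{s+1}$. We have $z_s\vee\sigma x=\sigma z_{s-1}$, so $[a,z_s]$ is opposite to $P_{s-1}^\sigma$. We also have $z_s\vee y_{s+1}=z_{s+1}$, so $[b,z_s]$ is opposite to $Q_{s+1}$. By Lemma 5(a), $[a,z_s]$ and $[b,z_s]$ are cyclic, of degrees $i$ and $j$.

Since $x\le a$ and $y_s\le b$, we have $a\vee b=z_s$. Thus $i,j$ are coprime, and Lemma 5(a) applies once more, now with $R=1$. After affine changes,
$$x\le a\le\sigma x,\qquad y_s\le b\le\sigma y_s,\qquad a=w^j,\qquad b=w^i,\tag{4}$$
where $w=a\wedge b$ and $w^{ij}=a\vee b$.

The theorem follows from (4). Write $a=\alpha(x)$ and $b=\beta(y_s)$. Then $f=\tilde\alpha\circ\alpha$ and $g^{\sigma^s}=\tilde\beta\circ\beta$ for some $\tilde\alpha,\tilde\beta$. Lemma 6 gives $\sigma w=w^kR(w^{ij})$. Taking $j$-th and $i$-th powers gives property 1.

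Finally, $a^i=b^j$, so $(x,y_s)$ lies on $D$. For $s\ge0$ we have $y_s=g^{\langle s\rangle}(y)$, and for $s<0$ we have $y=(g^{\sigma^s})^{\langle-s\rangle}(y_s)$. This gives property 2. ∎

## 6. Proof of Theorem B

**Lemma 7.** *Let $x,y$ be non-special solutions over $K$. Let $K'\subseteq\Omega$ be an extension of $(K,\sigma)$ containing neither $x$ nor $y$. If $x,y$ are dependent over $K'$, then their irreducible relation is defined over $K$.*

*Proof.* Apply Lemma 4 over $K'$ to get $z=u(x)=v(y)$. Change $z$ so that $u$ is monic and the expansion of $z$ in $\varphi_z$ has no constant term. Since $z$ is non-special,
$$z=\varphi_z+c\,\varphi_z^{-k}+\cdots\qquad\text{with }c\ne0,\ k\ge1.$$
Let $\lambda$ be the leading coefficient of $v$. By Lemma 2(a), $\varphi_z=\varphi_x^n=\lambda\varphi_y^m$. Hence
$$u(x)=\varphi_x^n+c\,\varphi_x^{-nk}+\cdots,\qquad \lambda^{-1}v(y)=\varphi_y^m+c\lambda^{-k-1}\varphi_y^{-mk}+\cdots.$$
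So $u$ and $\lambda^{-1}v$ are the polynomial parts of $\varphi_x^n\in K((1/x))$ and $\varphi_y^m\in K((1/y))$. They therefore have coefficients in $K$, and so do the two displayed expansions. Thus $c$ and $c\lambda^{-k-1}$ lie in $K$. Since $K$ is algebraically closed, $\lambda\in K$. ∎

Let $(x_1,\dots,x_N)$ be the generic point of $V$ from §2. Coordinates lying in $K$ split off as points, so assume that there are none. Form the following blocks:

- one for all coordinates whose polynomial is affine;
- one for the special coordinates of each degree;
- one for each class of mutually dependent non-special coordinates.

Consider a minimal dependent subfamily of the coordinates, and two of its members $x_\mu,x_\nu$. Let $K'$ be the algebraic closure of the field generated over $K$ by its other members. Then $\sigma K'=K'$. By minimality, $x_\mu$ and $x_\nu$ are dependent solutions over $K'$.

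By Lemmas 1 and 3, their polynomials have the same degree, and are both affine, both special or both non-special. In the last case, Lemma 7 shows that $x_\mu,x_\nu$ are already dependent over $K$.

So every minimal dependent subfamily lies in one block, and transcendence degree is additive over the blocks. Let $V_I$ be the closure of the projection of $V$ to the block $I$. Then $V\subseteq\prod V_I$ are irreducible varieties of the same dimension, hence equal. It remains to describe each $V_I$.

**Affine block.** Adjoin indeterminate coefficients for affine maps $L_\nu$, and extend $\sigma$ by $L_\nu^\sigma=L_\nu\circ f_\nu^{-1}$. Skew-conjugation by $L_\nu$ turns $f_\nu$ into the identity. Then $V_I^\sigma=V_I$, so $V_I$ is defined over the fixed field.

**Special block of degree $d$.** After affine changes, $x_\nu=w_\nu$ or $x_\nu=w_\nu+w_\nu^{-1}$, where $w_\nu$ lies in the group
$$\Gamma=\{w\in\Omega^*:\sigma^2w\in K^*w^{d^2}\}.$$
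We show by induction on $r$ that dependent elements $w_1,\dots,w_r$ of $\Gamma$ are multiplicatively dependent modulo $K^*$. The case $r=1$ is clear, and we may assume that the family is minimally dependent.

Let $K'$ be the algebraic closure of $K(w_3,\dots,w_r)$. Apply Lemma 1 over $(K',\sigma^2)$ to $w_1^{\pm1},w_2^{\pm1}$. It shows that $w_1,w_2$ are units of a ring $K'[w,w^{-1}]$. So $w_1^aw_2^b\in K'$ for some integers $(a,b)\ne(0,0)$. The induction hypothesis, applied to $w_1^aw_2^b,w_3,\dots,w_r$, completes the step.

Thus the transcendence degree of the $w_\nu$ equals their multiplicative rank modulo $K^*$. They therefore form a generic point of the torus translate defined by their multiplicative relations.

**Non-special block.** Here $V_I$ is a curve on which no coordinate is constant. The intersection of the pullbacks of its plane projections has finite fibres over the first coordinate. It therefore has dimension one, and $V_I$ is a component of it. ∎

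The partition in [MS, Theorem 2.30] is independent of $V$. To obtain it, group all affine $f_\nu$, and group the special $f_\nu$ by degree. Group two non-special $f_\nu$ when some skew-iterates of them admit a curve as in Theorem A. This relation is transitive, because a composite of two such correspondences has a skew-periodic component. By Lemma 7 it is unchanged by extensions. Our blocks refine this partition, so $V$ is a product along it over every extension.

## 7. Proof of Corollary C

(a) Normalize the weights so that $|x|=1$, and write $|y|=n/m$ in lowest terms. The integer weights form the set
$$\Delta=\{\deg u: u\text{ nonconstant},\ u^\sigma\circ f\in K[u]\}.$$
Applying $\tau$ shows that $f^\tau$ gives the same set $\Delta$. So if $n^r\in\Delta$, then $n^r|y|=n^{r+1}/m$ is a weight. Its lcm with $1$ is $n^{r+1}$, which therefore lies in $\Delta$. Hence $\Delta$ contains all powers of $n$. By symmetry it contains all powers of $m$, and it also contains all powers of $d$.

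By (4), the ratio of any two weights in a class has the form
$$\frac{i\deg\alpha}{d^s\,j\deg\beta},\qquad i,\ j,\ \deg\alpha,\ \deg\beta\le d.$$
So its reduced numerator or its reduced denominator is at most $d^2$. Suppose that $\Delta$ contains all powers of two integers $\lambda,\mu$. Applying this bound to $(\lambda/\mu)^r$ for large $r$ shows that one of $\lambda,\mu$ divides the other.

Thus $m=1$ or $n=1$; say $m=1$. Take $l$ maximal with $d^l\mid n$. The same observation gives $n\mid d^{l+1}$. Hence $\sigma^lx\le y\le\sigma^{l+1}x$, which is the assertion.

(b) By (a), if two solutions of $f$ are dependent, one is a polynomial in the other. That polynomial commutes with $f$. In each nonconstant block of Theorem B, express all coordinates in terms of one of least weight. This gives the required equations.

Now let $u,v$ commute with $f$, with $1\le\deg u\le\deg v$. If $x$ solves $f$, so do $u(x)$ and $v(x)$. Hence $v=v_1\circ u$, where $v_1$ commutes with $f$. Choose $h$ of least degree at least $2$ among the polynomials commuting with $f$. By induction on degree, every nonconstant polynomial commuting with $f$ is $L\circ h^{\circ l}$, with $L$ affine and commuting with $f$.

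In particular, $f=L\circ h^{\circ r}$. Comparing leading coefficients in $L\circ f=f\circ L$ shows that $L^{\circ(d-1)}$ is a translation. It permutes the critical points of $f$, so it is the identity. Therefore
$$h^{\circ r(d-1)}=(L^{-1}\circ f)^{\circ(d-1)}=f^{\circ(d-1)}.\qquad∎$$

This description of commuting polynomials is due to Ritt [R2].

**Remark.** In [MS, Theorem 6.24], $f$ is said to be an iterate of $h$. This must be weakened to sharing an iterate. For example, $p=X^3+X$ commutes with the non-special polynomial $f=-p\circ p$. By (F), a compositional square root of $f$ would be $L\circ p$ with $L\circ p\circ L=-p$. That forces $L=\lambda X$ with $\lambda^2=\lambda^4=-1$, which is impossible.

## 8. The finer bounds of Medvedev and Scanlon

In [MS, Theorem 6.22], $C$ is a component of a composite of correspondences
$$\hat g\circ\tilde g\circ\mathcal A\circ\mathcal D\circ\tilde f .$$
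Theorem A gives such a composite, as follows.

- The correspondence $\tilde f$ is the graph of $\alpha$.
- Let $i_0,j_0$ be the largest divisors of $i,j$ prime to $d$. Then $\mathcal D$ is the monomial curve $X^{i/i_0}=Y^{j/j_0}$, and $\mathcal A$ is $X^{i_0}=Y^{j_0}$.
- For $s\ge0$, the correspondences $\tilde g,\hat g$ are the converses of the graphs of $\beta$ and $g^{\langle s\rangle}$.
- For $s<0$, they are the graphs of $\tilde\beta$ and $(g^{\sigma^{s+1}})^{\langle-s-1\rangle}$. Here [MS] calls $\tilde g$ an initial factor. It must be read as a left factor of $g^{\sigma^s}$, since it maps *to* the system $g^{\sigma^{s+1}}$.

The inequality $ij\le d$ bounds the degrees of both monomial curves at once. Medvedev and Scanlon also give finer bounds, partly stated in the language of their clusters and monoids. We now prove intrinsic versions of these. Nothing above depends on them.

Keep the notation of §5. Borrowing a term from [MNS], call $p$ a *wall* if $x\le p\le\sigma x$ and, for every $r\geq1$, it is comparable with every solution between $\sigma^{-r}x$ and $\sigma^rx$. This holds when no Ritt swap in a skew-iterate of $f$ can cross the position $p$.

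**Proposition D.** *In the following statements, $S$ denotes a nonconstant polynomial with $S(0)\ne0$.*

*(a) The polynomial $f$ is skew-conjugate to some $X^lS(X^{i_0})^{j_0}$.*

*(b) If there is a wall, the data in Theorem A can be chosen with $i=i_0$ and $j=j_0$.*

*(c) Let $e$ be any noncyclic indecomposable factor of $f$. If $e$ is of Chebyshev type, the data can be chosen with $ij\le2$. Otherwise they can be chosen so that $e$ is equivalent to some $X^lS(X^i)^j$, and then $ij\le\deg e$.*

Part (a) bounds $\mathcal A$ by a product of in- and out-degrees, in the terminology of [MS]. Parts (b) and (c) give the three bounds on $\mathcal D$ in [MS, Lemma 6.17]: a boundary with no "gate" is a wall, and a "one-way gate" requires a noncyclic factor of Chebyshev type.

*Proof.* First note that $[p,q]$ is cyclic whenever its degree is prime to $d$. Indeed, apply §5 to the pair $(p,q)$. Then $P_s=[p,q]$ for all $s\le0$, and $P_s$ is cyclic for $s\ll0$.

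(a) For large $r$, put $p=x\wedge y_r$ and $q=x\vee y_{-r}$. The prime-to-$d$ part of $|y|/|x|$ is $i_0/j_0$, so $\deg[p,x]=j_0$ and $\deg[x,q]=i_0$. Hence $[p,q]$ is cyclic. By (F), we may take $q=p^{i_0j_0}$ and $x=p^{j_0}$. Now apply Lemma 6.

(b) Write $v_\ell(p)$ for the exponent of the prime $\ell$ in $|p|$. For fixed $s$ and large $r$, the solution $(y_s\vee\sigma^{-r}x)\wedge\sigma^rx$ has the same $v_\ell$ as $y_s$ for all $\ell\mid d$. It is comparable with the wall $p$. So there is an $s$ with
$$v_\ell(y_s)\le v_\ell(p)\le v_\ell(y_{s+1})\qquad\text{for all }\ell\mid d.$$
Since $x\le p\le\sigma x$, the degrees of $P_{s-1}$ and $Q_{s+1}$ are prime to $d$. Hence $s$ is good, and Step 3 gives the result.

(c) Write $e=[p,q]$ with $x\le p\le q\le\sigma x$. Both $p$ and $q$ are solutions, since $\sigma p,\sigma q\in K[\sigma x]$. By indecomposability, $(y_s\vee p)\wedge q$ is $p$ or $q$. It is $p$ for $s\ll0$ and $q$ for $s\gg0$. At the index $s$ where it changes,
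$$v_\ell(y_s)\le v_\ell(p)<v_\ell(q)\le v_\ell(y_{s+1})\qquad\text{for all }\ell\mid\deg e.$$
Put
$$p_-=p\wedge y_{s+1},\quad q_-=q\wedge y_{s+1},\quad p_+=p\vee y_s,\quad q_+=q\vee y_s.$$
Then $|q_\pm|/|p_\pm|=\deg e$, and $M=|p_+|/|p_-|$ is prime to $\deg e$. So $(p;p_+,q;q_+)$ and $(p_-;p_+,q_-;q_+)$ are squares. By Lemma 5(a) for the first square, $[p_+,q_+]$ is noncyclic. Now apply Lemma 5 to the second square.

*Case 1: $[q_-,q_+]$ is cyclic.* We may take
$$p_-=t,\qquad p_+=t^M,\qquad q_-=t^lS(t^M),\qquad q_+=q_-^M,$$
with $\gcd(l,M)=1$. By (F), we may also take $p=t^J$, $q=q_-^J$ and $p_+\wedge y_{s+1}=t^I$, where $I$ and $J$ divide $M$. Thus $e$ is equivalent to $X^lS(X^{M/J})^J$. The polynomial $S$ is indeed nonconstant, because $e$ is noncyclic.

Now (4) holds with $a=t^J$, $b=t^I$ and $w=t^{\gcd(I,J)}$. Its exponents satisfy $j\mid J$ and $i\mid M/J$, which gives the required form of $e$.

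Suppose moreover that $e$ is of Chebyshev type. Its critical points are simple, so $j\le2$. The $i$-th roots of unity permute its two critical values, so $i\le2$. As $i,j$ are coprime, $ij\le2$.

*Case 2: $[q_-,q_+]$ is noncyclic.* Then $[p_-,q_+]$ is of Chebyshev type, and so are its factors, including $e$. We must find data with $i,j\le2$.

The polynomials $P_{s-1}^\sigma$ and $Q_{s+1}$ are opposite to $[\sigma x\wedge p_+,p_+]$ and $[p_-,p_-\vee x]$, respectively. Both of these are factors of $[p_-,q_+]$. If $s$ is good, they are also cyclic, so $i,j\le2$.

Suppose that $s$ is not good. The polynomial $Q_{s-1}^\sigma$ has the noncyclic factor $[p_+,q_+]$. The polynomial $P_{s+1}$ is opposite to $[x\wedge y_{s+1},y_{s+1}]$, which has the noncyclic factor $[p_-,q_-]$. So $Q_{s-1}$ and $P_{s+1}$ are noncyclic.

It follows that $P_r$ and $Q_r$ are both noncyclic for $r=s-1$ or $r=s+1$. By (3) and Step 1, this $r$ is good. In Step 3 for $r$, the cyclic polynomials of degrees $i,j$ are factors of $P_r,Q_r$, which are of Chebyshev type by Lemma 5(b). Again $i,j\le2$. ∎
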